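\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Coarse nodal count via a single Morse function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhovsky, Payette, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c bounded the number of long bars in the barcode of a section of a vector bundle in terms of its Sobolev norm. Their coarse Courant and B\'ezout theorems rest on this estimate. We give a short proof of it in full generality. Local polynomial approximations are averaged into one piecewise rational Morse function on a Euclidean neighbourhood of the manifold, whose critical points are counted by B\'ezout's inequality. The argument needs no Mayer--Vietoris sequences and no subadditivity or stability theorems for barcodes.
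\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Coarse topology of nodal sets}
The zero set of a smooth function can be an arbitrary closed set. Nevertheless, the part of its topology which survives perturbations of a given size is controlled by the derivatives of the function. A sharp form of this principle was established in \cite{BPPPSS}, and the purpose of this paper is to give it a simpler proof.

Throughout, $M$ is a smooth compact Riemannian manifold of dimension $n\ge1$, with or without boundary, and $E\to M$ is a real vector bundle of rank $l$ with an inner product. We fix a real number $p\ge1$ and an integer $k>n/p$, so that sections of Sobolev class $W^{k,p}$ are continuous. Homology is singular, with coefficients in any field. For a section $s$ with zero set $Z_s$ and for $\delta>0$, the \emph{persistent Betti numbers} are
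\begin{align*}
m_r(s,\delta)&=\rank\big(H_r(\{|s|>\delta\})\to H_r(M\setminus Z_s)\big),\\
z_r(s,\delta)&=\rank\big(H_r(Z_s)\to H_r(\{|s|<\delta\})\big).
\end{align*}
For example, $m_0(s,\delta)$ counts the components of $M\setminus Z_s$ on which $|s|$ exceeds $\delta$ somewhere.

\begin{theorem}[{\cite[Theorem 1.1]{BPPPSS}}]\label{thm:betti}
For all $s\in W^{k,p}(M;E)$, $r\ge0$ and $\delta>0$,
\[
\max\{m_r(s,\delta),z_r(s,\delta)\}\le C_1\delta^{-n/k}\|s\|_{W^{k,p}}^{n/k}+\dim H_r(M),
\]
with $C_1=C_1(M,E,k,p)$.
\end{theorem}

\subsection{Counting long bars}
Theorem \ref{thm:betti} follows from a statement about barcodes, whose definition is recalled in Section \ref{sec:prelim}. For a continuous function $f$ on $M$, let $\cN_\delta(f)$ be the number of its bars of length greater than $\delta$. Among these, let $\cN^{\fin}_\delta(f)$ count the finite bars and $\cN_{r,\delta}(f)$ the bars of degree $r$.

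\begin{theorem}[{\cite[Theorem 1.12, Remarks 1.13 and 1.14]{BPPPSS}}]\label{thm:main}
Let $s\in W^{k,p}(M;E)$, and let $f=|s|$ or $f=-|s|$. For all $\delta>0$,
\begin{equation}\label{eq:main}
\cN^{\fin}_\delta(f)\le C_1\delta^{-n/k}\|s\|_{W^{k,p}}^{n/k},
\end{equation}
with $C_1=C_1(M,E,k,p)$. The same bound holds for $\cN_\delta(f)$ after adding $\dim H_*(M)$ to the right-hand side, and for $\cN_{r,\delta}(f)$ after adding $\dim H_r(M)$.
\end{theorem}

Both theorems extend to $p=\infty$, since $W^{k,\infty}$ embeds in $W^{k,n+1}$. We refer to \cite{BPPPSS} for the sharpness of the exponent and for the applications to eigenfunctions.

\subsection{Earlier work: discussion}
Milnor \cite{Milnor64} bounded the Betti numbers of real varieties by combining Morse theory with B\'ezout's inequality. Yomdin \cite{Yomdin} carried such bounds over to smooth maps by polynomial approximation. Results in the direction of Theorem \ref{thm:main} were obtained for Lipschitz functions in \cite{CSEHM}, and for $W^{2,2}$ functions on surfaces in \cite{PS,PPS}. Approximation by one global polynomial is used for related problems in \cite{LS,BLT,BPPSS}. There, however, the function is controlled in a uniform norm, whereas a bound on the $L^p$ norms of the derivatives calls for different scales at different points.

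The proof in \cite{BPPPSS} is the only earlier proof of Theorem \ref{thm:main} that we know of; see \cite{SRS} for a recent sub-Riemannian adaptation. It cuts $M$ into cubes, subdivides them dyadically until $s$ is close to a polynomial on each piece, and treats the pieces by Morse theory on manifolds with corners. Most of the work, \cite[Sections 3 and 4]{BPPPSS}, goes into assembling the local barcodes. This is done with the Mayer--Vietoris sequence and a subadditivity theorem for $\cN_\delta$ in exact sequences of persistence modules. Each use of subadditivity doubles $\delta$, so one also has to construct a cover with boundedly many colours from the faces of the subdivision.

We keep from \cite{BPPPSS} the idea of approximating at a variable scale, the summation over dyadic scales, the passage from $|s|$ to $|s|^2$, and the elementary reductions in Subsection \ref{subsec:reduction}. The difference is that we glue the approximating functions instead of their barcodes, which makes all of the machinery just described unnecessary.

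The individual devices have their own history. Adaptive polynomial approximation in Sobolev spaces is due to Birman and Solomyak \cite{BS}, and the use of covers in place of partitions to Rozenblum, see \cite{SZ}. The radius function in Subsection \ref{subsec:radii} is of a kind familiar from the theory of Schr\"odinger operators, see \cite{Shen}. Averaging local data with rational weights goes back to Shepard \cite{Shepard}. The algebraic part of Lemma \ref{lem:bars} is an instance of the monotonicity of barcodes under passing to submodules and quotients \cite{BL}, see also \cite{CGS}; we prove it directly.

\subsection{Ideas of the proof}
Embed $M$ in $\R^d$, let $\pi$ be a retraction of a neighbourhood onto $M$, and normalize $\|s\|_{W^{k,p}}=1$. Suppose for simplicity that $M$ is closed. We cover it by $N=O(\delta^{-n/k})$ Euclidean balls, each meeting boundedly many others, so that on the $i$-th ball $|s|\circ\pi$ is $\delta$-close to the square root of a polynomial $g_i$. Let $w_i$ be a piecewise polynomial bump function on this ball. On the union of the balls, consider
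\[
h=\frac{\eta+\sum_i w_ig_i}{\sum_i w_i},
\]
where $\eta>0$ is small. Because of $\eta$, this function tends to $+\infty$ at the boundary of its domain, so ordinary Morse theory applies to a generic linear perturbation of it. It is made of $O(N)$ rational functions of bounded degree, and hence has $O(N)$ critical points. Finally, the inclusions between sufficiently distant sublevel sets of $|s|$ factor through sublevel sets of $h$. It follows that $|s|$ has no more long bars than $h$ has critical points. The ambient dimension $d$ affects only the constant $C_1$, which we make no attempt to optimize.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains the definition of barcodes and the classical results that we use. In Section \ref{sec:glue} we construct $h$ and bound the number of long bars by the size of a cover. In Section \ref{sec:proof} we construct the cover and prove Theorems \ref{thm:betti} and \ref{thm:main}.

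\section{Preliminaries}\label{sec:prelim}

\subsection{Barcodes}\label{subsec:barcodes}
For a continuous function $f:M\to\R$, set $V_t=H_*(\{f<t\})$. Inclusions induce the \emph{structure maps} $V_t\to V_{t'}$ for $t\le t'$. In each degree the resulting persistence module is a direct sum of interval modules \cite{CCS,Schmahl}. Here the module of an interval $I$ is the ground field for $t\in I$ and zero for $t\notin I$, with identity maps inside $I$. The intervals which occur, taken with multiplicity, are the \emph{bars} of $f$. Using closed sublevel sets affects only bars of length zero and the inclusion of endpoints \cite{CCS}, and so does not change any of our counts.

The rank of $V_t\to V_{t'}$ equals the number of bars containing $[t,t']$, and likewise in each degree. We have $V_t=0$ for $t\le\min f$ and $\{f<t\}=M$ for $t>\max f$. Hence all finite bars lie in $[\min f,\max f]$, and exactly $\dim H_r(M)$ bars of degree $r$ are infinite.

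\subsection{Three classical theorems}
Let $T\subset\R^d$ be open. We call $h\in C^3(T)$ a \emph{Morse exhaustion} if all the sets $\{h\le\tau\}$ are compact and all critical points of $h$ are nondegenerate.

\begin{theorem}[Morse inequality]\label{thm:morse}
If $\tau<\tau'$ are regular values of a Morse exhaustion $h$, then $\dim H_*(\{h\le\tau'\},\{h\le\tau\})$ is at most the number of critical points of $h$ in $\{\tau<h<\tau'\}$.
\end{theorem}

See \cite[\S\S3, 5]{Milnor63}, and \cite{Palais} for a treatment in class $C^3$.

\begin{theorem}[B\'ezout inequality, {\cite[Section 11.5]{BCR}}]\label{thm:bezout}
A polynomial map $\R^d\to\R^d$ of degree at most $D$ has at most $D^d$ zeros at which its differential is invertible.
\end{theorem}

For a map $u$ with values in $\R^l$ we write $|\nabla^ku|^p=\sum_{|\alpha|=k}|\partial^\alpha u|^p$.

\begin{theorem}[Morrey, Bramble--Hilbert]\label{thm:sobolev}
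There exist $\gamma\in(0,1)$ and $C>0$, depending only on $n,k,p,l$, with the following properties.
\begin{enumerate}
\item For every compact rectangular box $Q\subset\R^n$, the space $W^{k,p}(Q;\R^l)$ embeds continuously in the H\"older space $C^{0,\gamma}(Q;\R^l)$.
\item For every cube $R\subset\R^n$ of side $\rho$ and every $u\in W^{k,p}(R;\R^l)$, there is a polynomial map $P$ of degree less than $k$ such that
\[
\sup_R|u-P|\le C\rho^{k-n/p}\|\nabla^ku\|_{L^p(R)}.
\]
\end{enumerate}
\end{theorem}

Part (1) is contained in \cite[Theorem 4.12]{AF}. Part (2) follows by scaling from (1) and the Bramble--Hilbert lemma on the unit cube, see \cite{DS}.

\section{Polynomial patches and bar counting}\label{sec:glue}

\subsection{The result}
In this section $M$ is embedded in $\R^d$, the map $\pi:U\to M$ is a continuous retraction of an open set $U\subset\R^d$ containing $M$, and $f:M\to\R$ is any continuous function. We use the increasing homeomorphism
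\[
\theta:\R\to\R,\qquad\theta(t)=t|t|,
\]
whose role is to turn $\pm|P|$, for a polynomial map $P$, into the polynomial $\pm|P|^2$. Note that for all $t\in\R$ and $\delta>0$,
\begin{equation}\label{eq:gap}
\theta(t+\delta)-\theta(t)=\int_t^{t+\delta}2|\tau|\,d\tau\ge\delta^2/2.
\end{equation}

\begin{dfn}
A bounded open set $\Omega\subset U$ is a \emph{patch of degree $D\ge1$ and accuracy $\delta$} for $f$ if there are polynomials $b,c,g$ on $\R^d$ of degree at most $D$ such that $\Omega=\{b>0,\ c>0\}$ and
\begin{equation}\label{eq:patch}
\theta(f\circ\pi-\delta)\le g\le\theta(f\circ\pi+\delta)\quad\text{on }\Omega.
\end{equation}
\end{dfn}

\begin{theorem}\label{thm:glue}
Suppose that $M$ is covered by patches $\Omega_1,\dots,\Omega_N$ of degree $D$ and accuracy $\delta$, and that each of them meets at most $m$ of the patches, itself included. Then
\[
\cN_{4\delta}(f)\le2^m(17D)^dN.
\]
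\end{theorem}

\subsection{Long bars and critical points}
We start with the only fact about barcodes that the proof requires.

\begin{lemma}\label{lem:bars}
Let $T$ be open, $M\subset T\subset U$, and let $h$ be a Morse exhaustion of $T$ with $\nu<\infty$ critical points. Suppose that for some $\eps>0$,
\begin{equation}\label{eq:sandwich}
h<\theta(f+\eps)\ \text{ on }M,\qquad h>\theta(f\circ\pi-\eps)\ \text{ on }T.
\end{equation}
Then $\cN_{2\eps}(f)\le\nu$.
\end{lemma}

\begin{proof}
Put $T_t=\{h\le\theta(t)\}$. By \eqref{eq:sandwich}, the inclusion of sublevel sets of $f$ factors as
\begin{equation}\label{eq:factor}
\{f<t-\eps\}\hookrightarrow T_t\xrightarrow{\ \pi\ }\{f<t+\eps\}.
\end{equation}
Take any finite number $K\ge1$ of bars $I_1,\dots,I_K$ of length greater than $2\eps$. We must show that $K\le\nu$. Choose distinct numbers $t_j$ such that $[t_j-\eps,t_j+\eps]\subset I_j$ and $\theta(t_j)$ is a regular value of $h$. Relabel so that $t_1<\dots<t_K$, and choose $t_0<t_1$ with $T_{t_0}=\emptyset$. Set
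\[
X=\bigoplus_{j=1}^KH_*(T_{t_j}),\qquad Y=\bigoplus_{j=1}^KV_{t_j+\eps}.
\]
On each of these spaces let $\sigma$ be the nilpotent operator which kills the last summand and sends every other summand to the next one by the map induced by inclusion. Then $\pi_*:X\to Y$ commutes with $\sigma$. By the exact sequence of a pair, $\coker(\sigma|_X)$ embeds in $\bigoplus_jH_*(T_{t_j},T_{t_{j-1}})$. Theorem \ref{thm:morse} therefore gives $\dim\coker(\sigma|_X)\le\nu$. Applied to the pairs $(T_{t_j},T_{t_0})$, it also shows that $X$ is finite-dimensional.

By \eqref{eq:factor}, $\pi_*X$ contains the subspace
\[
S=\bigoplus_{j=1}^K\im\big(V_{t_j-\eps}\to V_{t_j+\eps}\big).
\]
The interval decomposition of $V$ splits $S$ into a direct sum of $\sigma$-invariant subspaces, one for each bar. Those corresponding to $I_1,\dots,I_K$ are nonzero, and on each of them $\sigma$ has a nonzero kernel, being nilpotent. Thus
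\[
K\le\dim\ker(\sigma|_{\pi_*X})=\dim\coker(\sigma|_{\pi_*X})\le\dim\coker(\sigma|_X)\le\nu,
\]
where the middle inequality holds because $\pi_*X$ is a quotient of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}
Let $b_i,c_i,g_i$ be the polynomials associated with $\Omega_i$. Writing $t_+=\max\{t,0\}$, put
\[
w_i=(b_i)_+^4\,(c_i)_+^4,\qquad w=\sum_{i=1}^Nw_i,\qquad T=\{w>0\}=\bigcup_{i=1}^N\Omega_i.
\]
The function $w_i$ belongs to $C^3(\R^d)$. It equals $(b_ic_i)^4$ on $\Omega_i$, and at every other point it vanishes together with its first and second derivatives. For $\eta>0$ and $v\in\R^d$ define functions on $T$ by
\[
g=\frac1w\sum_{i=1}^Nw_ig_i,\qquad h(x)=g(x)+\frac{\eta}{w(x)}-\langle v,x\rangle.
\]
Since $M$ is compact, we may fix $\eta$ so that $\eta/w<\delta^2/4$ on $M$. By Sard's theorem we may then take $v$ to be a regular value of $\nabla(g+\eta/w):T\to\R^d$, so small that $|\langle v,x\rangle|<\delta^2/4$ on the bounded set $T$.

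At each point, $g$ is a convex combination of numbers satisfying \eqref{eq:patch}, so it satisfies \eqref{eq:patch} on all of $T$. In view of \eqref{eq:gap}, $h$ satisfies \eqref{eq:sandwich} with $\eps=2\delta$. Moreover, $h-\eta/w$ is bounded. Hence each sublevel set of $h$ is a closed subset of a compact set $\{w\ge\tau\}\subset T$ with $\tau>0$. The critical points of $h$ are nondegenerate by the choice of $v$. Thus $h$ is a Morse exhaustion, and by Lemma \ref{lem:bars} it remains to count its critical points.

For $x\in T$ let $J(x)=\{i: x\in\Omega_i\}$. This set is nonempty, and if it contains $i$, then it consists of indices of patches meeting $\Omega_i$. So $J(x)$ takes at most $2^mN$ values. For each value $J$ consider the polynomials
\[
W=\sum_{i\in J}(b_ic_i)^4,\qquad A=\eta+\sum_{i\in J}(b_ic_i)^4\big(g_i-\langle v,\cdot\rangle\big),
\]
of degrees at most $8D$ and $9D$. If $J(x)=J$, then $W(x)>0$, and the functions $h$ and $A/W$ have the same first and second derivatives at $x$. If in addition $x$ is critical for $h$, then $x$ is a zero of the polynomial map
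\[
W\nabla A-A\nabla W=W^2\,\nabla(A/W),
\]
whose differential at $x$ is the invertible matrix $W(x)^2\Hess h(x)$. By Theorem \ref{thm:bezout} there are at most $(17D)^d$ such points for each $J$. So $h$ has at most $2^m(17D)^dN$ critical points. \qed

\section{The proof of the main result}\label{sec:proof}

\subsection{Reduction to a covering statement}\label{subsec:reduction}
If $\partial M\ne\emptyset$, let $\widehat M\supset M$ be the double of $M$, with the smooth structure given by a collar, and let $\kappa:\widehat M\to M$ be the map which identifies its two halves. Otherwise let $\widehat M=M$ and $\kappa=\mathrm{id}$. Embed $\widehat M$ smoothly in some $\R^d$, take a tubular neighbourhood $U$ with its smooth retraction $\pi_0:U\to\widehat M$, and set
\[
\pi=\kappa\circ\pi_0:U\to M.
\]
From now on all constants depend only on $M,E,k,p$ and on auxiliary choices such as these, which are made independently of $s$ and $\delta$. The value of $C$ may change from line to line.

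\begin{prop}\label{prop:cover}
There are positive constants $\delta_0,D,C$ such that the following holds. If $\|s\|_{W^{k,p}}=1$, $f=\pm|s|$ and $0<\delta\le\delta_0$, then $M$ can be covered by at most $C\delta^{-n/k}$ patches for $f$ of degree $D$ and accuracy $\delta$, each meeting at most $45^d$ of them.
\end{prop}

Before proving the proposition, let us derive the two theorems from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The infinite bars were counted in Subsection \ref{subsec:barcodes}, so only \eqref{eq:main} needs proof. It is trivial for $s=0$, and neither side changes when $s$ and $\delta$ are multiplied by the same positive number. Thus we may assume that $\|s\|_{W^{k,p}}=1$. For $\delta\le4\delta_0$, Proposition \ref{prop:cover} and Theorem \ref{thm:glue} give $\cN_\delta(f)\le C\delta^{-n/k}$. By the Sobolev embedding, $\max|s|\le C'$ for a constant $C'$, so $\cN_\delta^{\fin}(f)=0$ for $\delta\ge C'$. In the remaining range $4\delta_0<\delta<C'$, the number $\cN_\delta(f)\le\cN_{4\delta_0}(f)$ is bounded above, and $\delta^{-n/k}$ is bounded below, by positive constants.
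\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The number $m_r(s,\delta)$ is the rank in degree $r$ of $V_{-\delta}\to V_0$ for $f=-|s|$. Since $Z_s\subset\{|s|<\delta/2\}$, the number $z_r(s,\delta)$ is at most the rank in degree $r$ of $V_{\delta/2}\to V_\delta$ for $f=|s|$. In both cases the rank is at most $\cN_{r,\delta/3}(f)$, and Theorem \ref{thm:main} applies.
\end{proof}

The rest of the section is devoted to Proposition \ref{prop:cover}. We assume throughout that $\|s\|_{W^{k,p}}=1$ and $f=\pm|s|$, and we write $B(a,\rho)$ for an open ball in $\R^d$.

\subsection{Construction of a patch}
Every point of $M$ is the centre of a chart $\psi:O\to\R^n$ of $\widehat M$, mapping onto $\R^n$, of one of two types. For an interior point we take $O\subset M$, and put $\HH=\R^n$ and $\lambda=\mathrm{id}$. For a boundary point we take a product chart in the two-sided collar, and put
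\[
\HH=\{y_n\ge0\},\qquad\lambda(y)=(y_1,\dots,y_{n-1},|y_n|).
\]
In both cases $\psi(O\cap M)=\HH$ and $\psi\circ\kappa=\lambda\circ\psi$ on $O$, and $\lambda:\R^n\to\HH$ is a $1$-Lipschitz retraction. A smooth orthonormal frame of $E$ over $O\cap M$ represents $s$ by a map $u:\HH\to\R^l$. The map $\Psi=\psi\circ\pi_0$ is smooth on the open set $\pi_0^{-1}(O)\subset\R^d$, and on this set
\begin{equation}\label{eq:chart}
f\circ\pi=\pm|u\circ\lambda\circ\Psi|.
\end{equation}

Fix finitely many such charts and frames so that the compact sets $M_\psi=\psi^{-1}(\HH\cap[-1,1]^n)$ cover $M$. In each chart put $Q=\HH\cap[-2,2]^n$. Then $\|u\|_{W^{k,p}(Q)}\le C$, and so $\|u\|_{C^{0,\gamma}(Q)}\le C$ by Theorem \ref{thm:sobolev}. Push the measure $(1+|\nabla^ku|^p)\,dy$ on $Q$ forward to $\R^d$ by $\psi^{-1}$, and let $\mu$ be the sum of these measures over all the charts. We have $\mu(\R^d)\le C$.

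\begin{lemma}\label{lem:local}
There are positive constants $\rho_0\le1$, $L\ge2$, $D$ and $C_0$ such that the function
\[
e(a,\rho)=\rho^{k-n/p}\,\mu\big(B(a,L\rho)\big)^{1/p}
\]
has the following properties for all $a\in M$ and $0<\rho\le\rho_0$:
\begin{enumerate}
\item $e(a,\rho)\ge\rho^k$;
\item there is a patch $\Omega$ of degree $D$ and accuracy $C_0\,e(a,\rho)$ with
\[
M\cap B(a,\rho)\subset\Omega\subset B(a,\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $q\ge k/\gamma$, and take a chart with $a\in M_\psi$. By compactness there are constants $\rho_0>0$ and $\Lambda\ge1$, independent of $a$ and of the chart, such that $\Psi$ is defined and $\Lambda$-Lipschitz on $B(a,\rho_0)$, its derivatives of order $q+1$ are bounded there by $\Lambda$, and $\psi^{-1}:Q\to\R^d$ is $\Lambda$-Lipschitz. On $B(a,\rho)$, the map $\Psi$ differs from its Taylor polynomial of degree $q$ at $a$ by at most $C\rho^{q+1}$. Decrease $\rho_0$ so that this error is less than $\rho^q$ and $6\Lambda\rho_0\le1$. Adding $\rho^q$ to the last component of the Taylor polynomial, we obtain a polynomial map $G:\R^d\to\R^n$ with
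\[
|G-\Psi|<2\rho^q\quad\text{and}\quad G_n>\Psi_n\qquad\text{on }B(a,\rho).
\]
Let $\Omega=\{b>0,\ c>0\}$, where $b(x)=\rho^2-|x-a|^2$, and where $c=1$ for an interior chart and $c=G_n$ for a boundary chart. In the latter case $\Psi_n\ge0$ on $M\cap B(a,\rho)$. Hence in both cases
\[
M\cap B(a,\rho)\subset\Omega\subset B(a,\rho)\subset U,\qquad G(\Omega)\subset\HH.
\]

Take the closed cube of side $6\Lambda\rho$ centred at $\psi(a)$, with edges parallel to the axes, and translate it in the $y_n$ direction by the least amount needed for it to lie in $\HH$. The resulting cube $R$ lies in $Q$ and contains every point of $\HH$ within distance $3\Lambda\rho$ of $\psi(a)$. With $L=7\sqrt n\,\Lambda^2$ we have $\psi^{-1}(R)\subset B(a,L\rho)$, and so
\[
\mu\big(B(a,L\rho)\big)\ge\Vol R+\|\nabla^ku\|_{L^p(R)}^p.
\]
As $\Vol R\ge\rho^n$, this proves (1). Together with Theorem \ref{thm:sobolev}, it also yields a polynomial map $P$ of degree less than $k$ with $|u-P|\le Ce(a,\rho)$ on $R$.

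Now let $x\in\Omega$, and consider the points $y=\lambda(\Psi(x))$ and $y'=G(x)$ of $\HH$. Since $\lambda$ is $1$-Lipschitz and fixes both $y'$ and $\psi(a)=\Psi(a)$, we have
\[
|y-y'|\le2\rho^q\le2\Lambda\rho,\qquad|y-\psi(a)|\le\Lambda\rho.
\]
Thus $y,y'\in R$. Using the H\"older bound for $u$ and the inequalities $\rho^{q\gamma}\le\rho^k\le e(a,\rho)$, we get
\[
|u(y)-P(y')|\le|u(y)-u(y')|+|u(y')-P(y')|\le C_0\,e(a,\rho).
\]
By \eqref{eq:chart}, the function $\pm|P\circ G|$ is within $C_0\,e(a,\rho)$ of $f\circ\pi$ on $\Omega$. Applying $\theta$, we obtain (2) with $g=\pm|P\circ G|^2$ and $D=2kq$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cover}}\label{subsec:radii}
After rescaling $\delta$, it suffices to construct a cover of accuracy $C_0\delta$ for every $0<\delta<\rho_0^k$.

For $a\in M$ the function $e(a,\cdot)$ on $(0,\infty)$ is nondecreasing and left-continuous, and it tends to $0$ at $0$. By Lemma \ref{lem:local}(1) it exceeds $\delta$ for $\rho>\delta^{1/k}$. Hence we may define
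\[
\rho(a)=\max\{\rho>0: e(a,\rho)\le\delta\}\in(0,\delta^{1/k}].
\]
If $a'\in M$ and $\rho'=\rho(a)-|a-a'|/2$ is positive, then $B(a',L\rho')\subset B(a,L\rho(a))$ because $L\ge2$. Consequently $e(a',\rho')\le\delta$, that is, $\rho(a')\ge\rho'$. By symmetry,
\begin{equation}\label{eq:lip}
|\rho(a)-\rho(a')|\le|a-a'|/2\qquad\text{for all }a,a'\in M.
\end{equation}

Cover $M$ by finitely many balls of the form $B(a,\rho(a)/3)$. Go through them in order of decreasing radius, keeping a ball if it is disjoint from those already kept. As in Vitali's lemma, this gives points $a_1,\dots,a_N$ and radii $\rho_i=\rho(a_i)$ such that the balls $B_i'=B(a_i,\rho_i/3)$ are disjoint, while the balls $B_i=B(a_i,\rho_i)$ cover $M$. Lemma \ref{lem:local}(2) provides patches $\Omega_i\subset B_i$ of degree $D$ and accuracy $C_0\delta$ which still cover $M$. Two estimates remain.

\medskip
\noindent\textbf{The number of neighbours.}
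If $B_j$ meets $B_i$, then \eqref{eq:lip} gives $|\rho_i-\rho_j|\le(\rho_i+\rho_j)/2$, so that $\rho_i/3\le\rho_j\le3\rho_i$. Thus $B_j'$ has radius at least $\rho_i/9$ and lies in $B(a_i,5\rho_i)$. By comparison of volumes, there are at most $45^d$ such indices $j$.

\medskip
\noindent\textbf{The number of patches.}
For $t>0$ let $N_t$ be the number of indices $i$ with $t/2<\rho_i\le t$. For each of them $e(a_i,2t)>\delta$ by the maximality of $\rho_i$, which means that
\[
\mu\big(B(a_i,2Lt)\big)>\delta^p(2t)^{n-kp}.
\]
If a point $x$ lies in one of these balls $B(a_i,2Lt)$, then $B(x,3Lt)$ contains $B_i'$, whose radius exceeds $t/6$. Comparing volumes again, we see that $x$ lies in at most $(18L)^d$ of them. Summing their measures gives
\[
N_t\,\delta^p(2t)^{n-kp}\le(18L)^d\mu(\R^d)\le C.
\]
Finally, we sum over $t=2^{-j}\delta^{1/k}$, $j\ge0$. Since $kp>n$,
\[
N\le C\delta^{-p}\sum_{j=0}^\infty\big(2^{-j}\delta^{1/k}\big)^{kp-n}\le C\delta^{-n/k}.
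\]
This proves Proposition \ref{prop:cover}, and with it Theorems \ref{thm:betti} and \ref{thm:main}. \qed

\end{document}
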